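# Uniqueness of the NLS ground state with an inverse-square potential by a dilation argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $-\Delta Q+a|x|^{-2}Q+Q=Q^{p+1}$ has exactly one positive radial solution in $H^1(\mathbb R^d)$, for $d\ge3$, $-\frac{(d-2)^2}{4}<a<0$ and $0<p<\frac4{d-2}$. We also obtain its asymptotics and all optimizers of the associated Gagliardo–Nirenberg inequality. Uniqueness follows from the Wronskian of one solution with the dilates of another. The proof uses no shooting, no linearized equation and no Pohozaev identity.

## 1. Introduction

Let
$$d\ge3,\qquad -\tfrac{(d-2)^2}{4}<a<0,\qquad 0<p<\tfrac4{d-2},\qquad \beta=\sqrt{(d-2)^2+4a}.$$
Write $\mathcal L_a=-\Delta+a|x|^{-2}$ and $\|f\|_{\dot H^1_a}^2=\int_{\mathbb R^d}\big(|\nabla f|^2+a|x|^{-2}|f|^2\big)dx$. We study
$$\mathcal L_aQ+Q=Q^{p+1}.\tag{1}$$
The following is Theorem 1.1 of Yang, Zeng and Zhang [YZZ].

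**Theorem 1.** *Equation (1) has a unique positive radial solution $Q\in H^1(\mathbb R^d)$. It has the following properties.*

1. *$Q\in C^\infty(\mathbb R^d\setminus\{0\})$, and $Q'(r)<0$ for $r>0$.*
2. *There is $b_0>0$ such that, as $r\to0^+$,*
$$r^{\frac{d-2-\beta}2}Q(r)\to b_0,\qquad r^{\frac{d-\beta}2}Q'(r)\to-\tfrac{d-2-\beta}2\,b_0.$$
3. *There is $c_0>0$ such that, as $r\to\infty$,*
$$r^{\frac{d-1}2}e^rQ(r)\to c_0,\qquad r^{\frac{d-1}2}e^rQ'(r)\to-c_0.$$
4. *Let $C_{GN}$ be the sharp constant in*
$$\|f\|_{p+2}^{p+2}\le C_{GN}\,\|f\|_2^{\frac{4-p(d-2)}2}\,\|f\|_{\dot H^1_a}^{\frac{pd}2},\qquad f\in H^1(\mathbb R^d;\mathbb C).\tag{2}$$
*Equality holds if and only if $f(x)=cQ(\lambda x)$ for some $c\in\mathbb C$ and $\lambda>0$.*

### Earlier proofs

For $a=0$, uniqueness is due to Coffman [C] when $d=3$ and $p=2$, to McLeod and Serrin [McS] in a larger range, and to Kwong [K] in general. McLeod [Mc] simplified Kwong's shooting argument. For $a<0$ we know of two proofs.

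The first is due to Mukherjee, Nam and Nguyen [MNN], who also treat the critical coupling. It is the simplest earlier proof known to us, and it follows the method of Yanagida [Y] and Shioji and Watanabe [SW]. That method has four steps:

- Prove uniqueness for the singular initial value problem at $r=0$.
- Construct a generalized Pohozaev function $P(r;u)$, with three coefficient functions chosen so that $P'=g(r)u^2$.
- Deduce $P\ge0$ from the sign pattern of $g$ and the limits of $P$.
- Given two solutions, use $(v/u)^2P(r;u)-P(r;v)$ to show that $v/u$ is monotone, and then to reach a contradiction.

The second proof [YZZ] is by shooting. It parametrizes the local solutions by invariant manifold theory and sorts them into three classes. It then counts the zeros of a linearized solution with the help of Pohozaev-type quantities.

Related recent uniqueness results cover a repulsive potential [BCMS] and the fractional equation [GWZ].

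### What is new

Our contribution is the uniqueness proof in Section 2. Given two solutions $u$ and $v$, we show that $v(\lambda r)/u(r)$ is nondecreasing in $r$ for every $\lambda\in[0,1]$. For $\lambda=0$ this says only that $u$ decreases. One Wronskian identity carries the property to $\lambda=1$, where symmetry forces $u=v$.

This argument replaces all four steps above. It needs no initial value theory at the origin and no case distinction in $d$, $p$ or $a$. We have not found it in the literature, even for $a=0$.

Moving a parameter while preserving an inequality is the idea of the sliding method [BN]; see [INSZ] for a logarithmic version for radial equations. Here the preserved inequality is between logarithmic derivatives. Quotients of two solutions appear in [KL, SW], and the infinitesimal dilation $ru'$ is central in [K, Mc].

Sections 3 and 4 use standard techniques to complete the proof of Theorem 1. No result of [MNN] or [YZZ] is used. Beyond elementary analysis, we use only the textbook facts listed in Section 4. The paper [YZZ] also applies Theorem 1 to threshold dynamics for $d=3,4,5$; we do not reprove that application.

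## 2. The uniqueness argument

Fix $m\ge1$, $p>0$ and $0\le\sigma<2$. Call $u:[0,\infty)\to(0,\infty)$ a *profile* if $u\in C[0,\infty)\cap C^2(0,\infty)$ solves
$$(r^mu')'=r^m\,(1-r^{-\sigma}u^p)\,u\qquad(r>0)\tag{3}$$
and satisfies the following conditions:

- $u'<0$ on $(0,\infty)$;
- $ru'(r)\to0$ as $r\to0$;
- $u$ and $u'$ decay exponentially as $r\to\infty$.

**Proposition 2.** *There is at most one profile.*

*Proof.* Let $u$ and $v$ be profiles. For $0\le\lambda\le1$, the function $v_\lambda(r)=v(\lambda r)$ solves
$$(r^mv_\lambda')'=r^m\big(\lambda^2-\lambda^{2-\sigma}r^{-\sigma}v_\lambda^p\big)v_\lambda .$$
Hence the Wronskian
$$W_\lambda=r^m(uv_\lambda'-u'v_\lambda)=r^mu^2\,(v_\lambda/u)'$$
satisfies
$$W_\lambda'=r^{m-\sigma}u^{p+1}v_\lambda\,G_\lambda,\qquad 
G_\lambda=1-\lambda^{2-\sigma}\Big(\frac{v_\lambda}{u}\Big)^p-(1-\lambda^2)\,\frac{r^\sigma}{u^p}.\tag{4}$$

The functions $su'(s)$ and $sv'(s)$, extended by $0$ at $s=0$, are bounded and continuous, and
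$$W_\lambda(r)=r^{m-1}\big[u(r)\,\lambda r\,v'(\lambda r)-ru'(r)\,v(\lambda r)\big].$$
So $W_\lambda(0)=W_\lambda(\infty)=0$. Both $W_\lambda(r)$ and $G_\lambda(r)$ are jointly continuous in $(\lambda,r)\in[0,1]\times[0,\infty)$.

Let
$$I=\{\lambda\in[0,1):\ W_\lambda\ge0\text{ on }(0,\infty)\}.$$
This set is closed in $[0,1)$. It contains $0$, because $W_0=-v(0)\,r^mu'>0$. We show that it is also open in $[0,1)$.

Let $\lambda\in I$. Then $v_\lambda/u$ is nondecreasing. Since $r^\sigma/u^p$ is strictly increasing, (4) shows that **$G_\lambda$ is strictly decreasing**. As $W_\lambda$ vanishes at both ends, $G_\lambda$ must take both signs. Thus $W_\lambda$ first increases strictly from $0$ and then decreases strictly to $0$. In particular,
$$G_\lambda(0)>0,\qquad W_\lambda>0\ \text{ on }(0,\infty).\tag{5}$$

We can therefore choose $0<\varepsilon<R$ so that the following hold for all $\mu\in[0,1)$ close enough to $\lambda$.

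- On $[0,\varepsilon]$ we have $G_\mu>0$, by (5) and continuity. Since $W_\mu(0)=0$, this gives $W_\mu\ge0$ there.
- On $[R,\infty)$ we have $G_\mu\le1-\frac12(1-\lambda^2)\,r^\sigma/u^p<0$, because $u\to0$. Since $W_\mu(\infty)=0$, this gives $W_\mu>0$ there.
- On $[\varepsilon,R]$ we have $W_\mu>0$, by (5) and continuity.

So $\mu\in I$. Hence $I=[0,1)$, and letting $\lambda\to1$ gives $W_1\ge0$.

Exchanging $u$ and $v$ changes the sign of $W_1$, so $W_1\equiv0$. By (4), $G_1=1-(v/u)^p\equiv0$. That is, $u=v$. ∎

## 3. Every solution gives a profile

Put
$$\kappa=\tfrac{d-2-\beta}2\in\big(0,\tfrac{d-2}2\big),\qquad m=d-1-2\kappa=1+\beta,\qquad \sigma=p\kappa\in(0,2).$$

**Lemma 3.** *Let $Q\in H^1(\mathbb R^d)$ be radial, nonnegative and nonzero. Suppose that it solves (1) in distributions on $\mathbb R^d\setminus\{0\}$. Then $Q>0$, properties 1–3 of Theorem 1 hold, and $u=r^\kappa Q$ is a profile.*

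*Proof.* A radial $H^1$ function is continuous for $r>0$. So $Q$ is a classical solution of
$$Q''+\tfrac{d-1}{r}Q'=\big(\tfrac a{r^2}+1-Q^p\big)Q\qquad(r>0).$$
At a zero of $Q$ we would also have $Q'=0$, which forces $Q\equiv0$. Thus $Q$ is positive, and hence smooth, for $r>0$.

Since $\kappa(d-2-\kappa)=-a$, the standard substitution $u=r^\kappa Q$ gives
$$(r^mu')'=r^m(1-Q^p)\,u.\tag{6}$$
This is (3), because $Q^p=r^{-\sigma}u^p$. The Cauchy–Schwarz inequality also gives
$$Q(r)\le\int_r^\infty|Q'|\,ds\le C\|\nabla Q\|_2\;r^{-\frac{d-2}2}.\tag{7}$$

*Step 1: the origin.* Let $\delta=2-\frac{p(d-2)}2\in(0,2)$. By (7),
$$|1-Q^p|\le Cr^{\delta-2},\qquad u\le Cr^{-\beta/2}\qquad(0<r\le1).$$
The right side of (6) is therefore $O(r^{\beta/2+\delta-1})$, so $r^mu'$ has a finite limit at $0$. By Hardy's inequality,
$$\int_0^1r^{-m}(r^mu')^2\,dr=\int_0^1\big(Q'+\kappa Q/r\big)^2r^{d-1}dr<\infty.$$
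Since $m>1$, the limit must be $0$. Integrating (6) gives
$$|u'(r)|\le Cr^{-m}\int_0^rs^{m+\delta-2}u(s)\,ds\qquad(0<r\le1).\tag{8}$$

Suppose that $u=O(r^{-\gamma})$ with $0\le\gamma\le\beta/2$. Then (8) gives $u'=O(r^{\delta-\gamma-1})$, and so $u=O(r^{-\gamma'})$ with $\gamma'=\max(\gamma-\delta/2,\,0)$. Starting from $\gamma=\beta/2$, finitely many repetitions show that $u$ is bounded near $0$.

Let $M(r)=\sup_{(0,r]}u$. Now (8) gives $|u'(r)|\le Cr^{\delta-1}M(r)$. Hence $ru'\to0$, the limit $b_0=u(0^+)$ exists, and
$$M(r)\le b_0+Cr^\delta M(r).$$
Since $M(r)>0$, taking $r$ small shows that $b_0>0$. Property 2 follows from $r^{\kappa+1}Q'=ru'-\kappa u$.

*Step 2: infinity.* The function $y=r^{(d-1)/2}Q$ belongs to $L^2(0,\infty)$ and solves
$$y''=(1+\eta)y,\qquad \eta=\Big(a+\tfrac{(d-1)(d-3)}4\Big)r^{-2}-Q^p.$$
By (7), $\eta\to0$, so $y''\ge y/4$ for large $r$. There $y$ is positive, convex and square integrable. Hence $y'<0$ for large $r$, and $y,y'\to0$.

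It follows that $(y'^2-y^2/4)'=2y'(y''-y/4)\le0$. So $y'^2\ge y^2/4$, that is, $y'\le-y/2$ for large $r$. Thus $Q$ decays exponentially and $\eta=O(r^{-2})$.

Now integrate $\big(e^{-r}(y+y')\big)'=e^{-r}\eta y$ from $r$ to $\infty$. Since $y$ is eventually decreasing, for large $r$ we get
$$|y(r)+y'(r)|\le\int_r^\infty e^{r-s}|\eta(s)|\,y(s)\,ds\le Cr^{-2}y(r).$$
So $(\log(e^ry))'=1+y'/y=O(r^{-2})$, which is integrable at infinity. Therefore $e^ry\to c_0\in(0,\infty)$ and $Q'/Q=y'/y-\frac{d-1}{2r}\to-1$. This is property 3. In particular, $u$ and $u'$ decay exponentially.

*Step 3: monotonicity.* The usual energy
$$H=u'^2-u^2+\tfrac2{p+2}\,r^{-\sigma}u^{p+2}$$
tends to $0$ at infinity and satisfies
$$H'=-\tfrac{2m}r\,u'^2-\tfrac{2\sigma}{p+2}\,r^{-\sigma-1}u^{p+2}\le0 .$$
So $H\ge0$. At any zero of $u'$ this gives $Q^p\ge\frac{p+2}2>1$, and then $u''<0$ by (6).

By Step 1, $Q\to\infty$ and $r^mu'\to0$ as $r\to0$. So (6) gives $u'<0$ near $0$. At a first zero of $u'$ we would have $u''\ge0$, which is impossible. Hence $u'<0$ on $(0,\infty)$, and $u$ is a profile. Finally, $Q'=r^{-\kappa}(u'-\kappa u/r)<0$, which completes property 1. ∎

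Lemma 3 and Proposition 2 show that (1) has at most one positive radial $H^1$ solution, and that any such solution has properties 1–3.

## 4. Existence and the optimizers

We follow Weinstein's variational argument [W], using three standard facts.

**(A)** For $f\in H^1(\mathbb R^d)$, Hardy's inequality states that $\frac{(d-2)^2}4\int|x|^{-2}|f|^2\le\int|\nabla f|^2$. So $\|f\|_{\dot H^1_a}$ is equivalent to $\|\nabla f\|_2$. The Sobolev and Hölder inequalities then give $C_{GN}<\infty$.

**(B)** Let $f\in H^1(\mathbb R^d;\mathbb C)$, and let $f^*$ be the symmetric decreasing rearrangement of $|f|$. Then $f^*$ has the same $L^q$ norms as $f$, and
$$\|\nabla f^*\|_2\le\|\nabla f\|_2,\qquad \int\frac{|f|^2}{|x|^2}\le\int\frac{(f^*)^2}{|x|^2}.$$
Equality in the second inequality forces $|f|=f^*$, since $|x|^{-2}$ is strictly decreasing. See [LL, Theorems 3.4 and 6.17, Lemma 7.17].

**(C)** The embedding $H^1_{\rm rad}(\mathbb R^d)\subset L^q(\mathbb R^d)$ is compact for $2<q<\frac{2d}{d-2}$ [S].

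Put $A=\frac{4-p(d-2)}2>0$ and $B=\frac{pd}2$. For $f\ne0$, define
$$J(f)=\frac{\|f\|_{p+2}^{p+2}}{\|f\|_2^{A}\,\|f\|_{\dot H^1_a}^{B}}.$$
Then $C_{GN}=\sup J$, and $J$ is invariant under $f\mapsto cf(\lambda\,\cdot)$ for $c\ne0$ and $\lambda>0$. Because $a<0$, fact (B) gives
$$J(f)\le J(f^*),\quad\text{with equality only if }|f|=f^*.\tag{9}$$

*Existence.* By (9) and the invariance, there is a maximizing sequence of nonnegative radial functions $g_n$ with $\|g_n\|_2=\|g_n\|_{\dot H^1_a}=1$. By (A) and (C), a subsequence converges weakly in $H^1$ and strongly in $L^{p+2}$ to a radial function $g\ge0$. Then $\|g\|_{p+2}^{p+2}=C_{GN}$, $\|g\|_2\le1$ and $\|g\|_{\dot H^1_a}\le1$. So $g$ is a maximizer.

Any nonnegative radial maximizer $g$ satisfies, weakly on $\mathbb R^d$, the Euler–Lagrange equation
$$\frac{B}{\|g\|_{\dot H^1_a}^2}\,\mathcal L_ag+\frac{A}{\|g\|_2^2}\,g=\frac{p+2}{\|g\|_{p+2}^{p+2}}\,g^{p+1}.$$
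All three coefficients are positive. Hence $g=c\,Q(\lambda\,\cdot)$ for some $c,\lambda>0$ and some nonzero, nonnegative radial $H^1$ solution $Q$ of (1). By Lemma 3, $Q$ is positive, which proves existence. By uniqueness, $Q$ does not depend on $g$.

*Equality in (2).* The case $f=0$ is trivial. By invariance, every $cQ(\lambda\,\cdot)$ with $c\neq0$ is a maximizer.

Conversely, let $f$ be a complex-valued maximizer. By (9), $g=|f|=f^*$ is a nonnegative radial maximizer. So $g=cQ(\lambda\,\cdot)$, which is smooth and positive away from $0$. Thus $\omega=f/g$ belongs to $H^1_{\rm loc}(\mathbb R^d\setminus\{0\})$. Since $|\omega|=1$,
$$|\nabla f|^2=|\nabla g|^2+g^2|\nabla\omega|^2 .$$
Now $J(f)=J(g)$ forces $\nabla\omega=0$. As $\mathbb R^d\setminus\{0\}$ is connected, $\omega$ is constant. This proves property 4 and completes the proof of Theorem 1. ∎

## 5. Remarks

**Kwong's theorem.** Sections 2 and 3 also prove uniqueness of the positive radial $H^1$ solution for $a=0$ and $d\ge3$, where $\kappa=\sigma=0$. The only change is in Step 3, which needs $Q^p>1$ near $0$. Now $Q=u$ is bounded, so (6) gives $u'=O(r)$. Then $H(0)\ge0$ gives $Q(0)^p\ge\frac{p+2}2>1$.

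**Weighted nonlinearities.** Let $-\frac{(d-2)^2}4<a\le0$, $0<b<2$ and $0<p<\frac{4-2b}{d-2}$. Then
$$\mathcal L_aQ+Q=|x|^{-b}Q^{p+1}$$
has at most one positive radial $H^1$ solution. Indeed, Section 3 applies with $Q^p$ replaced by $r^{-b}Q^p$, which tends to $\infty$ at $0$, and with $\sigma=b+p\kappa\in(0,2)$ and $\delta=2-b-\frac{p(d-2)}2>0$. Uniqueness of ground states when $a$ and $b$ are both nonzero is raised as a question in [MS].
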